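\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[mathscr]{euscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
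\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\CRW}{\mathscr{CRW}}
\newcommand{\St}{\mathscr{S}\mathrm{t}}
\newcommand{\Lag}{\mathscr{L}\mathrm{ag}}
\newcommand{\Cat}{\mathscr{C}\mathrm{at}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\iHom}{\mathcal{H}\mathit{om}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title[Push-pull spans with arbitrary stabilizers]{Push-pull spans with arbitrary stabilizers: \\ Construction and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Riva's symmetric monoidal $(\infty,3)$-category $\CRW$ of commutative Rozansky--Witten models for all symplectic derived algebraic stacks of finite presentation over an algebraically closed field of characteristic $0$, with no condition on stabilizers. In this generality the ordinary direct image does not give an associative composition. We replace it by an exceptional pushforward, which we show exists for quasicoherent sheaves along every morphism of algebraic stacks of finite type. The range is sharp. If stacks that are not quasi-compact are admitted, or Artin $2$-stacks of finite presentation, then no composition law extends the push-pull formula from affine charts.
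\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Field theories and Lagrangian spans}

An extended topological field theory needs a symmetric monoidal higher category in which to take its values. For the Rozansky--Witten model, Kapustin, Rozansky and Saulina \cite{KRS,KR} predicted a $3$-category built from symplectic manifolds, Lagrangian spans, and sheaves on Lagrangian intersections. Higher categories of Lagrangian spans were constructed in derived algebraic geometry by Calaque, Haugseng and Scheimbauer \cite{CHS}.

Riva \cite{Riva} proposed to add the sheaves as follows. Given Lagrangian spans $L_1,L_2,L_3$ from $X$ to $Y$, write $L_{12}$, $L_{123}$, and so on for their fiber products over $X\times Y$. A $2$-morphism from $L_1$ to $L_2$ is a $\ZZ_2$-graded quasicoherent sheaf on $L_{12}$. If $f,g,h$ are the projections of $L_{123}$ to $L_{12},L_{23},L_{13}$, the composite of $2$-morphisms is given by the \emph{push-pull formula}
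\begin{equation}\label{eq:pp}
N\circ M=h_*(f^*M\otimes g^*N).
\end{equation}
Theorem A of \cite{Riva} asserts that this formula defines a symmetric monoidal $(\infty,3)$-category for any representable system of coefficients with direct images. Theorem B of \cite{Riva} deduces the existence of a category $\CRW$ containing all symplectic derived Artin stacks.

\subsubsection{The pushforward problem}

Both assertions need further hypotheses, because associativity of \eqref{eq:pp} forces base change and the projection formula (see \S\ref{sec:aside}). Once these hold, the higher coherences are understood. Stefanich \cite{Ste} builds higher categories of this shape from any presentable three-functor formalism, and the enriched category theory involved is developed further by Heyer and Mann \cite{HM} and by Haugseng and Nikolaus \cite{HN}.

What remains is a geometric question: along which maps of stacks can quasicoherent sheaves be pushed forward compatibly with base change? Drinfeld and Gaitsgory \cite{DG} proved that $h_*$ works in characteristic $0$ for quasi-compact algebraic stacks with affine stabilizers. Combined with \cite{Ste}, this gives $\CRW$ for such stacks, and it is the best result we know of. For non-affine stabilizers, such as those of curves of genus one, the functor $h_*$ need not preserve colimits. Hall and Rydh \cite{HR} analyzed this for the classifying stack of a single group over a field. The difficulty for a general stack is that the stabilizers degenerate.

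\subsection{Main results}

Fix an algebraically closed field $\KK$ of characteristic $0$, and let $\St$ be the $\infty$-category of derived algebraic stacks of finite type over $\KK$. Call a morphism in $\St$ \emph{QCA} if its relative stabilizer groups are affine. Our first result supplies the missing pushforward.

\begin{mainthm}\label{thm:A}
The three-functor formalism $\QCoh$, with $f_!=f_*$ for QCA morphisms, extends uniquely to a presentable three-functor formalism in which every morphism $f$ of $\St$ has a pushforward $f_!$.
\end{mainthm}

In particular $\QCoh(X)$ is dualizable for every $X\in\St$ (Corollary~\ref{crl:dual}).

To compare different composition laws we single out the sheaves for which \eqref{eq:pp} only integrates over affine schemes. A sheaf $M$ on $L_{12}$ is \emph{elementary} if it lies in the thick subcategory generated by direct images from the stacks $L_{12}\times_{L_2}U$, where $U$ is affine and $U\to L_2$ is smooth. A composition law is \emph{admissible} if it agrees with \eqref{eq:pp}, naturally in $M$ and $N$, whenever $M$ is elementary.

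\begin{mainthm}\label{thm:B}
There is a symmetric monoidal $(\infty,3)$-category $\CRW$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Its objects are the symplectic derived algebraic stacks of finite presentation over $\KK$, with the product as monoidal structure. Its $1$-morphisms are the Lagrangian spans of finite presentation, composed by pullback.
\item The $\infty$-category of $2$-morphisms from $L_1$ to $L_2$ is $\QCoh^{\ZZ_2}(L_{12})$.
\item The composite of $2$-morphisms is $h_!(f^*M\otimes g^*N)$. This law is admissible, and it is \eqref{eq:pp} whenever $L_2$ has affine stabilizers.
\end{enumerate}
\end{mainthm}

One would like to have Theorem~\ref{thm:B} for all Artin stacks, as stated in \cite{Riva}, perhaps with a better pushforward. This is impossible, and the failure is already visible among Lagrangians in the point.

\begin{mainthm}\label{thm:C}
There is no bicategory whose objects are Lagrangians in the point and whose hom categories are the homotopy categories of $\QCoh^{\ZZ_2}(L_1\times L_2)$, in any of the following situations.
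\begin{enumerate}
\item The objects are the algebraic stacks of finite presentation, and the composition is \eqref{eq:pp}.
\item The objects are the algebraic stacks locally of finite presentation, and the composition is admissible.
\item The objects are the Artin $2$-stacks of finite presentation, and the composition is admissible.
\end{enumerate}
\end{mainthm}

So $h_!$ cannot be replaced by $h_*$ in Theorem~\ref{thm:B}, and neither restriction on the stacks can be dropped. Parts (2) and (3) do not assume that composition preserves colimits or comes from a pushforward. We do not classify the individual stacks outside $\St$ that admit a pushforward, and we do not address the refinement of $\CRW$ by matrix factorizations.

\subsubsection{Aside: direct images are not enough}\label{sec:aside}

Let $\sQ$ assign symmetric monoidal $\infty$-categories contravariantly to the objects of an $\infty$-category with finite limits, and suppose that pullbacks have right adjoints. Take maps $a:E\to S$ and $b:T\to S$, and let $a'$ and $b'$ be the projections of $E\times_ST$ to $T$ and $E$. Regard $S,E,S,T$ as four spans from $S$ to the point, joined by the $2$-morphisms $M\in\sQ(E)$, $1\in\sQ(E)$ and $N\in\sQ(T)$. The two ways of composing them by \eqref{eq:pp} give
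\[
b^*a_*M\otimes N\qquad\text{and}\qquad a'_*(b'^*M\otimes a'^*N).
\]
An equivalence between these contains both base change and the projection formula.

For a counterexample, take finite sets and let $\sQ(S)$ be the poset of subsets of $S$ under intersection. It is represented by the poset $\{0<1\}$ and has direct images, so the hypotheses of \cite[Theorem A]{Riva} hold. If $E=\emptyset$, $S=T=*$ and $N=\emptyset$, the two composites are $\emptyset$ and $*$. The gap in the proof in the April 2024 version of \cite{Riva} is in \S2.4.3, where the fibers of a Segal map are taken to be nonempty.

\subsection{Summary of the paper}

Section~\ref{sec:construction} proves Theorem~\ref{thm:A}. The infinite cohomological dimension of a stack comes from degree $2$ classes attached to the abelian quotients of its stabilizers. We show that, after a proper cover, all these classes are restrictions of one global class with coefficients in a vector bundle. Its Koszul complex is perfect and has finite cohomological dimension. This bounds internal homs uniformly, and the bound implies that $\QCoh(X)$ is the colimit of the categories of sheaves on the \v{C}ech nerve of an atlas.

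Several ideas are borrowed. The stratification argument of Proposition~\ref{prp:cd} is that of \cite{DG}. The use of the tower $\cI^{\otimes n}$ comes from the theory of nilpotence and descent \cite{MNN}, and testing descent on the unit object follows \cite{Sch}. Lemma~\ref{lmm:ample} is in the spirit of Raynaud's work on ample sheaves on group schemes \cite{Ray}.

Section~\ref{sec:applications} proves Theorems~\ref{thm:B} and~\ref{thm:C}. Appendix~\ref{sec:background} states the main results that we quote.

\subsection{Notation}

\begin{itemize}
\item \emph{Algebraic} means $1$-Artin. An algebraic stack is \emph{of finite type} if its classical truncation is of finite type over $\KK$ with quasi-compact, quasi-separated diagonal. \emph{Representable} means representable by algebraic spaces.
\item A \emph{chart} is a smooth map from an affine scheme. An \emph{atlas} is a smooth surjection of finite type from an algebraic space.
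\item Grading is cohomological and functors are derived. A \emph{sheaf} in Section~\ref{sec:construction} is an object of the heart of $\QCoh$. We write $\iHom$ for the internal hom of $\QCoh$.
\item $\QCoh^{\ZZ_2}(X)$ consists of the $\KK[\beta^{\pm1}]$-modules in $\QCoh(X)$, where $|\beta|=2$. We put $M^\per=M\otimes\KK[\beta^{\pm1}]$.
\item $G_x$ is the stabilizer of a geometric point $x$. An algebraic group $H$ is \emph{anti-affine} if all its regular functions are constant. We then write $q:H\to A_H$ for its largest abelian variety quotient.
\item A \emph{modification} is a representable projective birational morphism.
\end{itemize}

\section{Construction of the pushforward}\label{sec:construction}

In \S\ref{sec:classes} and \S\ref{sec:koszul} all stacks are classical and of finite type.

\subsection{Classes on the fibers of an atlas}\label{sec:classes}

Let $X$ be smooth and let $p:U\to X$ be an atlas. The group $G_x$ acts freely on the fiber $U_x$, so every orbit $Hz$ of a subgroup $H$ is identified with $H$.

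\begin{dfn}
A map $\cF\to R^1p_*\cO_U$ from a coherent sheaf is \emph{sufficient} if for every geometric point $x$ and every anti-affine subgroup $H\subseteq G_x$ there is a point $z\in U_x$ such that the image of
\[
\cF_x\to H^1(U_x,\cO)\to H^1(Hz,\cO)\cong H^1(H,\cO)
\]
contains $q^*H^1(A_H,\cO)$. Here $\cF_x$ is the ordinary fiber.
\end{dfn}

Sufficiency is preserved by pullback along a representable map, since such a map is injective on stabilizers. We want a sufficient map from a vector bundle, and we will obtain it by compactifying the fibers of $p$.

Call $p$ \emph{split} if, for every connected chart $V\to X$, each connected component of $Y=V\times_XU$ has geometrically connected generic fiber over $V$. Assume that this holds. Choose a smooth scheme $\bar Y$, projective over $V$ and birational to $Y$ over $V$, and set
\[
\cF(V)=H^1(\bar Y,\cO).
\]
Any two such models are dominated by a third, and proper birational maps of smooth spaces do not change the cohomology of $\cO$. Hence $\cF(V)$ is canonically independent of $\bar Y$. It commutes with smooth base change in $V$, so it defines a coherent sheaf $\cF$ on $X$.

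Resolving the graph of $Y\dashrightarrow\bar Y$ gives a proper birational map $Y'\to Y$ with $Y'$ smooth, together with a morphism $Y'\to\bar Y$. The maps $H^1(\bar Y,\cO)\to H^1(Y',\cO)\cong H^1(Y,\cO)$ are independent of the choices and define
\begin{equation}\label{eq:F}
\cF\to R^1p_*\cO_U.
\end{equation}
This construction commutes with extension of the ground field.

\begin{lmm}\label{lmm:torsion}
Let $\pi:\wt X\to X$ be a modification with $\wt X$ smooth, and let $\wt p$ be the pulled back atlas. The map from the ordinary pullback of $\cF$ to $R^1\wt p_*\cO$ kills the torsion subsheaf.
\end{lmm}

\begin{proof}
We first show that $\cF$ is torsion-free. Let $f:\bar Y\to V$ be a connected component of a model, of relative dimension $d$. It has connected fibers, so by Koll\'ar's theorem $R^if_*\omega_{\bar Y}$ is zero for $i>d$ and is $\omega_V$ for $i=d$. Grothendieck duality gives a spectral sequence
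\[
\mathcal{E}\mathit{xt}^a(R^{d-b}f_*\omega_{\bar Y},\omega_V)\Rightarrow R^{a+b}f_*\cO.
\]
The term $(a,b)=(1,0)$ vanishes. Hence $R^1f_*\cO$ embeds in the ordinary dual of $R^{d-1}f_*\omega_{\bar Y}\otimes\omega_V^{-1}$, which is torsion-free.

The atlas $\wt p$ is again split, so it has its own torsion-free sheaf $\wt\cF$. Locally on $\wt X$ we can choose a model for $\wt p$ that maps to $\bar Y$. The map in the statement then factors through $\wt\cF$.
\end{proof}

The classes we need will be Kodaira--Spencer classes of the translates of a line bundle. As $Y$ is only an algebraic space, possibly not separated, finding that line bundle takes some care.

\begin{lmm}\label{lmm:ample}
Let $y\in V(\KK)$ lie over $x$, and let $H\subseteq G_x$ be anti-affine. There are a line bundle $\cL$ on $Y$ and a point $z\in Y_y=U_x$ such that $\cL|_{Hz}$ is the pullback of an ample line bundle on $A_H$.
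\end{lmm}

\begin{proof}
Choose a reduced ample divisor $\Delta\subset A_H$. Choose a smooth variety $\Sigma\to Y_y$ transversal to the orbits, so that $H\times\Sigma\to Y_y$ is \'etale. Let $D_0\subset Y_y$ be the divisor obtained as the closure of the image of $q^{-1}\Delta\times\Sigma$.

We claim that some line bundle $\cL$ on $Y$ restricts to $\cO(D_1)$ on $Y_y$, for a divisor $D_1\geq D_0$. This is clear if $\dim V=0$. Otherwise let $\wt V$ be the blow-up of $V$ at $y$, with exceptional divisor $\PP$. The smooth space $\wt Y=Y\times_V\wt V$ contains the divisor $Y_y\times\PP$, and $D_0\times\PP$ has codimension $2$ in $\wt Y$. Each component of $D_0\times\PP$ lies on a prime divisor not contained in $Y_y\times\PP$: choose one in an affine \'etale chart and take the closure of its image. Let $\wt D$ be the sum of these divisors.

The group $\Pic(\wt Y)$ is generated by $\Pic(Y)$ and the components of $Y_y\times\PP$. The classes of these components are trivial on $Y_y\times\{e\}$ for every $e\in\PP$. So there is an $\cL\in\Pic(Y)$ that agrees with $\cO(\wt D)$ on all such slices. For general $e$, the divisor $\wt D$ cuts out a divisor $D_1\geq D_0$ on the slice, which proves the claim.

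For a general point $z$ in the image of $\Sigma$, the orbit $Hz$ is not contained in $D_1$. Thus $\cL|_{Hz}\cong\cO(q^{-1}\Delta+D_2)$ with $D_2$ effective. The group $H$ is commutative and $\ker q$ is the product of a torus and a vector group. Therefore $\cO(D_2)\cong q^*\cL_2$ for some $\cL_2\in\Pic(A_H)$, and $q_*\cO_H$ is a filtered union of iterated extensions of algebraically trivial line bundles. Since $\cL_2\otimes q_*\cO_H$ has a nonzero section, so does some algebraically trivial twist of $\cL_2$. Hence $\cL_2$ is nef and $\cO(\Delta)\otimes\cL_2$ is ample.
\end{proof}

\begin{prp}\label{prp:sufficient}
The map \eqref{eq:F} is sufficient.
\end{prp}

\begin{proof}
After extending the ground field we may assume that $x$ is the image of a point $y\in V(\KK)$. Consider the second projection $V\times_XV\to V$ with its identity section. Let $T\subseteq V\times_XV$ be the open union of the connected components of the fibers that meet this section. Then $T\to V$ is smooth with geometrically connected fibers, and $H\subseteq T_y$.

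For a smooth algebraic space $Z$ mapping to $V$, put
\[
C(Z)=\Pic(T\times_VZ)/\Pic(Z).
\]
This group does not change when $Z$ is replaced by a dense open $Z^\circ$. Indeed divisors extend by taking closures, and every prime divisor of $T\times_VZ$ lying over $Z\setminus Z^\circ$ is pulled back from $Z$, by the connectedness of the fibers. In particular the pullback maps $C(\bar Y)\to C(Y')\leftarrow C(Y)$ are bijections.

A section $\xi$ of the relative tangent bundle of $T$ along the identity is a map $V[\epsilon]\to T$ over $V$. Restricting a line bundle to $Z[\epsilon]$ gives a homomorphism $\kappa_\xi:C(Z)\to H^1(Z,\cO)$, natural in $Z$. By the previous paragraph, $\kappa_\xi(C(Y))$ lies in the image of $\cF(V)$.

Let $\mu:T\times_VY\subseteq V\times_XV\times_XU\to Y$ be the map that forgets the middle factor. It restricts to the action map on $H\times Y_y$. Take $\cL$ and $z$ as in Lemma~\ref{lmm:ample}, with $\cL|_{Hz}\cong q^*\cL_A$. Every $\xi_0\in\mathrm{Lie}(H)$ extends to a section $\xi$ because $V$ is affine. The restriction of $\kappa_\xi(\mu^*\cL)$ to $Hz$ is $q^*(d\phi(dq(\xi_0)))$, where $\phi:A_H\to\Pic^0(A_H)$ is the polarization defined by $\cL_A$. In characteristic $0$ the map $dq$ is surjective and $d\phi:\mathrm{Lie}(A_H)\to H^1(A_H,\cO)$ is bijective.
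\end{proof}

\subsection{A perfect complex of finite cohomological dimension}\label{sec:koszul}

A complex $M\in\QCoh^{\geq0}$ has a first Postnikov invariant $H^1(M)[-2]\to H^0(M)$, natural in $M$. Let $\Pi_H$ be the direct image of $\cO$ along the map from the point to $BH$. If $H$ is anti-affine then all its representations are trivial and $H^0(\Pi_H)=\cO$. The Postnikov invariant of $\Pi_H$ is then a linear map
\[
\tau_H:H^1(H,\cO)\to H^2(BH,\cO).
\]
Naturality gives $\tau_Hq^*=q^*\tau_{A_H}$.

\begin{prp}\label{prp:class}
Let $X$ be smooth and admit a split atlas. After replacing $X$ by a smooth modification, there are a vector bundle $\cE$ and a map $c:\cE[-2]\to\cO_X$ with the following property. For every geometric point $x$ and every anti-affine $H\subseteq G_x$, the image of the induced map $\cE_x\to H^2(BH,\cO)$ contains $q^*\tau_{A_H}H^1(A_H,\cO)$.
\end{prp}

\begin{proof}
Write $\cA=p_*\cO_U$. It commutes with base change, and $H^0(\cA)$ is torsion-free. Any coherent sheaf becomes locally free modulo torsion on a suitable smooth modification. By Lemma~\ref{lmm:torsion} and Proposition~\ref{prp:sufficient}, we may therefore assume that there is a sufficient map $\cF\to H^1(\cA)$ from a vector bundle.

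The composite $\cF[-2]\to H^1(\cA)[-2]\to H^0(\cA)$ factors through a coherent subsheaf $\cV\subseteq H^0(\cA)$, because $\Ext^2(\cF,-)$ commutes with filtered colimits of sheaves. Putting $\cB=\cone(\cF[-2]\to\cV)$, we obtain a map $\cB\to\cA$ that induces the given maps on $H^0$ and $H^1$.

Now pull back to a smooth modification on which $\cV$ becomes locally free modulo torsion. The map from the derived pullback of $\cV$ to $\cA$ factors through $H^0(\cA)$, and hence through this locally free quotient. Pushing out $\cB$ along the quotient map, we may assume that $\cV$ is a vector bundle too. Let $\cE=\cF\otimes\cV^\vee$, and let $c$ be the transpose of $\cF[-2]\to\cV$.

Given $x$ and $H$, choose $z$ as in the definition of sufficiency. Restriction to the orbit $Hz$ gives maps $\cB|_{BH}\to\cA|_{BH}\to\Pi_H$. On $H^0$ their composite is a functional $\lambda\in\cV_x^\vee$, and on $H^1$ it is a map $\rho:\cF_x\to H^1(H,\cO)$. Naturality of Postnikov invariants gives $c(v\otimes\lambda)=\tau_H(\rho(v))$ for all $v\in\cF_x$. The image of $\rho$ contains $q^*H^1(A_H,\cO)$, so we are done.
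\end{proof}

Define the \emph{Koszul algebra} of $c$ to be
\[
\cP=\cO\otimes_{\Sym(\cE[-2])}\cO,
\]
where one augmentation is $c$ and the other is zero. On a chart the map $c$ is null, so there $\cP\simeq\bigoplus_i\bigwedge^i\cE[-i]$. Thus $\cP$ is perfect and its unit $\cO\to\cP$ is locally split injective. The composite of $c$ with the unit is null by construction.

\begin{prp}\label{prp:cd}
For $c$ as in Proposition~\ref{prp:class}, there is an integer $d$ such that $H^i(X,\cP\otimes M)=0$ for all $i>d$ and all sheaves $M$.
\end{prp}

\begin{proof}
Call a stack over $X$ \emph{good} if the analogous bound holds on it for the pullback of $\cP$.

We first show that every integral locally closed $S\subseteq X$ has a good dense open substack. After shrinking, $S$ is a gerbe over an affine scheme $T_0$. Let $G$ be the stabilizer of its geometric generic point and let $H$ be the largest anti-affine subgroup of $G$. Then $H$ is normal, $G/H$ is affine, and there is an exact sequence $1\to H'\to H\to A\to1$ with $H'$ affine and $A=A_H$. Let $u_1,\dots,u_g\in H^2(BA,\cO)$ be the images under $\tau_A$ of a basis of $H^1(A,\cO)$. By Proposition~\ref{prp:class}, the classes $u_i$ vanish in $H^2(BH,\cP)$.

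These groups, this basis, and these finitely many vanishing statements spread out to an affine scheme $T$ that is finite \'etale over a dense open of $T_0$. We may also arrange that $S\times_{T_0}T=BG$. From now on $G,H,H',A$ denote smooth group schemes over $T$, with $G/H$ and $H'$ affine and $A$ an abelian scheme. We do not need the fibers of $H$ to remain anti-affine.

Let $\Pi$ be the direct image of $\cO$ along $T\to BA$. The classes $u_i$ come with nullhomotopies in $\Pi$, which give a map of algebras from their Koszul algebra $\bigotimes_i\cone(u_i)$ to $\Pi$. On cohomology sheaves it is the isomorphism $\bigwedge^*H^1(A,\cO)\cong H^*(A,\cO)$, so it is an equivalence. Multiplication by $u_i$ is null on the algebra $\cP|_{BH}$. Hence $\cP|_{BH}$ is a retract of $\cP|_{BH}\otimes q^*\Pi$.

Since $BH'\to BH$ is the base change of $T\to BA$, the projection formula shows that $\Gamma(BH,\cP\otimes M)$ is a retract of $\Gamma(BH',\cP\otimes M)$. The stack $BH'$ has finite cohomological dimension by \cite{DG}, so $BH$ is good. The base change of $BG\to B(G/H)$ to $T$ is $BH$, and $B(G/H)$ also has finite cohomological dimension, so $BG$ is good. Finally $BG$ is a finite \'etale cover of a dense open of $S$, and the trace shows that this open is good.

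We conclude by Noetherian induction on reduced closed substacks $Z\subseteq X$. Choose a nonempty good open $j:S\to Z$, with reduced complement $Z'$. For a sheaf $M$ on $Z$, the fiber of $M\to j_*j^*M$ has cohomology sheaves in a fixed finite range of degrees, all supported on $Z'$. Each of them is a filtered colimit of finite extensions of sheaves on $Z'$. The functor $H^i(Z,\cP\otimes-)$ commutes with filtered colimits of sheaves, since $\cP$ is perfect. So the bounds for $S$ and $Z'$ give a bound for $Z$.
\end{proof}

\subsection{Bounding internal homs}

We return to derived stacks. Say that $N\in\QCoh(X)$ has \emph{nonnegative amplitude} if $N|_R\otimes_RM$ lies in degrees $\geq0$ for every classical affine scheme $\Spec R\to X$ and every discrete $R$-module $M$. This property is stable under pullbacks and tensor products.

For an atlas $p:U\to X$ put
\[
\cA=p_*\cO_U,\qquad\cI=\fib(\cO\to\cA),\qquad\cT_m=\cone(\cI^{\otimes m}\to\cO).
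\]
Since $p$ is faithfully flat, $\cI[1]$ has nonnegative amplitude, and hence so does $\cI^{\otimes m}[m]$. The complex $\cT_m$ is a finite extension of the $\cA$-modules $\cA\otimes\cI^{\otimes j}$ for $0\leq j<m$.

\begin{dfn}
A stack $X\in\St$ is \emph{bounded} if there is an integer $d$ such that $\iHom(N,M)\in\QCoh(X)^{\leq d}$ for all $N$ of nonnegative amplitude and all $M\in\QCoh(X)^{\leq0}$.
\end{dfn}

We will repeatedly use the adjunction formula
\begin{equation}\label{eq:adj}
\iHom(N,\pi_*M)\simeq\pi_*\iHom(\pi^*N,M)
\end{equation}
together with the fact that $\pi_*$ has finite cohomological dimension when $\pi$ is representable.

\begin{lmm}\label{lmm:smooth}
A smooth stack $X$ with a class $c$ as in Proposition~\ref{prp:class} is bounded.
\end{lmm}

\begin{proof}
Choose an affine atlas $p:U\to X$, of dimension $\delta$. A coherent sheaf $N$ on $X$ is perfect, and its dual lies in degrees $[0,\delta]$. By Proposition~\ref{prp:cd}, the groups $\Ext^i(N,\cP)=H^i(X,N^\vee\otimes\cP)$ vanish for $i>d+\delta$. A countably generated sheaf is the union of a sequence of coherent subsheaves, so for it the Milnor sequence gives vanishing for $i>d+\delta+1$.

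The complex $\cI^{\otimes m}$ has finitely many cohomology sheaves, all countably generated and in degrees $\geq m$. Hence every map $\cI^{\otimes m}\to\cP$ is null for $m>d+\delta+1$. Fix such an $m$. The unit then factors as $\cO\to\cT_m\to\cP$, and we obtain maps
\[
\iHom(N,M)\to\iHom(N,M\otimes\cT_m)\to\iHom(N,M\otimes\cP)\simeq\iHom(N,M)\otimes\cP.
\]
The composite is locally split, so it is injective on cohomology sheaves. It therefore suffices to bound the middle term. By \eqref{eq:adj} this is a finite extension of the complexes
\[
p_*\iHom\bigl(p^*N,\,p^*(M\otimes\cI^{\otimes j})\bigr),\qquad0\leq j<m.
\]
If $N$ has nonnegative amplitude and $M$ lies in degrees $\leq0$, these are bounded above independently of $N$ and $M$, because $U$ is affine of finite global dimension.
\end{proof}

\begin{thm}\label{thm:bounded}
Every $X\in\St$ is bounded.
\end{thm}

\begin{proof}
We record three reductions.
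\begin{enumerate}[label=(\roman*)]
\item \emph{If the reduced classical substack $X_{\mathrm{red}}$ is bounded, so is $X$.} Every sheaf on $X$ is a finite extension of sheaves on $X_{\mathrm{red}}$, so \eqref{eq:adj} gives a uniform bound $d$ when $M$ is a sheaf. For general $M\in\QCoh(X)^{\leq0}$, left completeness gives $\iHom(N,M)\simeq\lim_j\iHom(N,\tau^{\geq-j}M)$. The $j$-th layer of this tower lies in degrees $\leq d-j$, so the limit lies in degrees $\leq d$.

\item \emph{Let $X$ be reduced, and let $\pi:\wt X\to X$ be a modification that is an isomorphism outside a reduced closed substack $i:Z\to X$. If $\wt X$ and $Z$ are bounded, so is $X$.} The cone of $\cO\to\pi_*\cO$ is a finite extension of shifts of sheaves $i_*C$ with $C$ coherent. So $M$ is built from $\pi_*\pi^*M$ and the complexes $i_*(i^*M\otimes C)$, by shifts and extensions that do not depend on $M$. Now apply \eqref{eq:adj}.

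\item \emph{Let $\pi:X'\to X$ be a finite surjection of irreducible normal stacks. If $X'$ is bounded, so is $X$.} The trace exhibits $M$ as a retract of $\pi_*\pi^*M$.
\end{enumerate}

We now argue by induction on the least dimension of an atlas, the empty stack being trivial. This number drops on a nowhere dense closed substack, and it does not increase under modifications or finite covers. By (i), (ii) and induction, we may assume that $X$ is reduced and may replace it by any modification. So we may assume that $X$ is smooth and connected.

Choose an atlas $p:U\to X$. Over a dense open $X^\circ$, the space of connected components of the fibers of $p$ is finite \'etale. Choose a connected finite \'etale cover of $X^\circ$ that trivializes it. By (iii) we may replace $X$ by its normalization in this cover, and then by a resolution of singularities. The pulled back atlas is now split. After a last modification we have the class $c$ of Proposition~\ref{prp:class}, and Lemma~\ref{lmm:smooth} applies.
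\end{proof}

\subsection{Codescent}

Let $p:U\to X$ be an atlas in $\St$ with \v{C}ech nerve $p_n:U_n\to X$. Write $p_n^!$ for the right adjoint of $p_{n*}$. Base change and the projection formula give $p_{n*}\cO\simeq\cA^{\otimes(n+1)}$, so that
\begin{equation}\label{eq:comonad}
p_{n*}p_n^!M\simeq\iHom(\cA^{\otimes(n+1)},M).
\end{equation}

\begin{prp}\label{prp:codescent}
For every $Y\to X$ in $\St$, direct images induce an equivalence
\[
\Psi_Y:\colim_{[n]\in\Delta^{\mathrm{op}}}\QCoh(U_n\times_XY)\longrightarrow\QCoh(Y),
\]
where the colimit is taken in presentable $\infty$-categories.
\end{prp}

\begin{proof}
Write $\sD(Y)$ for the source of $\Psi_Y$, and let $e\in\sD(X)$ be the image of $\cO_X$ under the right adjoint of $\Psi_X$. The usual formula for the counit of such a colimit, together with \eqref{eq:comonad}, identifies $\Psi_X(e)$ with the realization $|\iHom(\cA^{\otimes(\bullet+1)},\cO)|$.

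The $m$-th partial totalization of $\cA^{\otimes(\bullet+1)}$ is $\cT_{m+1}$ \cite[Proposition 2.14]{MNN}. So the cone of $\Psi_X(e)\to\cO$ is $\colim_m\iHom(\cI^{\otimes m},\cO)$. By Theorem~\ref{thm:bounded}, the $m$-th term lies in degrees $\leq d-m$. The colimit therefore vanishes, and $\Psi_X(e)\simeq\cO$.

Regard $\sD$ and $\QCoh$ as functors, under direct image, on the $\infty$-category of stacks over $X$ and representable maps. The external products over $X$,
\[
\QCoh(U_n)\otimes\QCoh(Y)\to\QCoh(U_n\times_XY),
\]
are natural in $[n]$ and $Y$, since they are part of the three-functor formalism for QCA morphisms. Passing to the colimit gives a natural pairing $\sD(X)\otimes\QCoh(Y)\to\sD(Y)$ compatible with $\Psi$. Pairing with $e$ is a natural section of $\Psi$. Thus the functor $\QCoh$ is a retract of the functor $\sD$.

It follows that $\Psi_Y$ is a retract of the map $\colim_n\sD(U_n\times_XY)\to\sD(Y)$. This map is the colimit over $[m]$ of the maps
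\[
\colim_n\QCoh(U_m\times_XU_n\times_XY)\to\QCoh(U_m\times_XY).
\]
Each of these is an equivalence, because the \v{C}ech nerve of $p$ splits after base change to $U_m$. A retract of an equivalence is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply the extension theorem of \S\ref{app:formalisms}, with $E$ the class of QCA morphisms and $S$ the class of base changes of atlases. The maps in $S$ satisfy codescent by Proposition~\ref{prp:codescent}. For any $f:X\to Y$ in $\St$ and any atlas $p$ of $X$, the composite $fp$ is representable, so it lies in $E$.
\end{proof}

By Proposition~\ref{prp:codescent}, every $M$ is the realization $|p_{\bullet*}p_\bullet^!M|$. Since $f_!$ preserves colimits, we get the formula
\begin{equation}\label{eq:shriek}
f_!M\simeq|(fp_\bullet)_*p_\bullet^!M|.
\end{equation}
It holds for every $p\in S$ such that $fp$ is QCA.

\begin{crl}\label{crl:dual}
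For $X,Y\in\St$ the functor $\QCoh(X)\otimes\QCoh(Y)\to\QCoh(X\times Y)$ is an equivalence, and $\QCoh(X)$ is self-dual as a presentable $\KK$-linear $\infty$-category.
\end{crl}

\begin{proof}
The first claim holds for the algebraic spaces $U_n$ in place of $X$, since $\QCoh(U_n)$ is dualizable \cite[Chapter 3, Proposition 3.1.7]{GR}. It follows for $X$ by Proposition~\ref{prp:codescent}. The formalism of Theorem~\ref{thm:A} is therefore symmetric monoidal, and $X$ is self-dual in $\Span(\St)$.
\end{proof}

\section{Applications to push-pull spans}\label{sec:applications}

\subsection{Commutative Rozansky--Witten theories}

With Theorem~\ref{thm:A} available, the higher coherences come from the enrichment methods of \cite{Ste,HM,HN}, which are recalled in \S\ref{app:enrichment}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Extending scalars along $\KK\to\KK[\beta^{\pm1}]$ in Theorem~\ref{thm:A} makes $\QCoh^{\ZZ_2}$ a presentable three-functor formalism on $\St$. Let $\sK:\Span(\St)\to\Cat_2$ be its lax symmetric monoidal functor of categories of kernels.

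Algebraic stacks of finite presentation are closed under finite limits. Hence the symplectic ones, with the Lagrangian spans of finite presentation between them, form a symmetric monoidal $\infty$-category $\Lag$. It has a symmetric monoidal forgetful functor to $\Span(\St)$, and the dual $X^\vee$ of an object is obtained by negating its symplectic form \cite{Hau,CHS}.

For $X\in\Lag$, let $\sK'(X)\subseteq\sK(X)$ be the full subcategory spanned by the Lagrangians $L\to X$ of finite presentation. These objects are preserved by products and by the action of Lagrangian spans, and they include the unit. So $\sK':\Lag\to\Cat_2$ is again lax symmetric monoidal.

Define $\CRW$ by changing the self-enrichment of $\Lag$ along $\sK'$. This is a symmetric monoidal $(\infty,3)$-category with
\[
\CRW(X,Y)=\sK'(X^\vee\otimes Y),
\]
and it receives a symmetric monoidal functor from $\Lag$ that is surjective on objects and $1$-morphisms. This proves (a). Statement (b) and the formula in (c) are the description of $\sK$. The map $h$ is a base change of $L_2\to X\times Y$, so $h_!=h_*$ if $L_2$ has affine stabilizers.

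It remains to check admissibility. Let $p$ be the base change to $L_{123}$ of an atlas of $L_2$, and form $\cA$, $\cI$ and $\cT_m$ for this atlas. The composite $hp$ is representable, so \eqref{eq:shriek} gives a natural transformation
\[
\nu:h_!\simeq|h_*p_{\bullet*}p_\bullet^!|\to h_*.
\]
If $K$ is an $\cA$-module, the augmented simplicial object $\iHom(\cA^{\otimes(\bullet+1)},K)\to K$ is split. By \eqref{eq:comonad}, $\nu$ is then invertible on $K$. Hence $\nu$ is invertible on the thick subcategory generated by the $\cA$-modules.

Let $U'\to L_2$ be any chart. Since $U'$ is affine and bounded, $\cI^{\otimes m}\to\cO$ is null on $U'$ for large $m$. So every direct image $K$ from $L_{123}\times_{L_2}U'$ is a retract of $K\otimes\cT_m$, and $\nu$ is invertible on it. If $M$ is elementary, base change and the projection formula show that $f^*M\otimes g^*N$ lies in the thick subcategory generated by such objects $K$.
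\end{proof}

\subsection{Obstructions}

For a smooth Artin stack $X$, the shifted cotangent stack $L_X=T^*[-1]X$ is $(-1)$-shifted symplectic \cite{Cal}, that is, a Lagrangian in the point. Its projection to $X$ and its zero section $\iota:X\to L_X$ are affine. It has the same classical truncation as $X$, and it is of finite presentation if $X$ is. Let $\Theta=\mathbb{A}^1/\GG_m$.

\subsubsection{Automatic continuity}

Suppose given a bicategory as in Theorem~\ref{thm:C} with admissible composition, whose objects include $*$, $L_\Theta$ and $L_X$. For $M\in\QCoh(X)$, view $\iota_*M^\per$ as a morphism $*\to L_X$ and $\cO^\per$ as a morphism $L_X\to*$, and set
\[
\Phi(M)=\cO^\per\circ\iota_*M^\per.
\]

\begin{lmm}\label{lmm:continuity}
Let $M_0\to M_1\to\cdots$ be a sequence in $\QCoh(X)$ with colimit $M_\infty$. Then $\colim_nH^*\Phi(M_n)\to H^*\Phi(M_\infty)$ is bijective.
\end{lmm}

\begin{proof}
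The structure sheaf of $\Theta$ is a retract of the direct image of that of $\mathbb{A}^1$. Hence every morphism into $L_\Theta$ is elementary, and composition through $L_\Theta$ is given by \eqref{eq:pp}. In particular it preserves colimits of sheaves.

By the Rees construction, the sequence is an object $R\in\QCoh(\Theta\times X)$. Tensoring $R$ with $\cO(n)$ and pushing forward to $X$ gives $M_n$, and the maps $\cO(n)\to\cO(n+1)$ induce the transition maps. Let $R':L_\Theta\to L_X$ be the direct image of $R^\per$ along the zero sections. Let $V_n:*\to L_\Theta$ be the pullback of $\cO(n)^\per$, and put $V_\infty=\colim_nV_n$. Then $R'\circ V_n\simeq\iota_*M_n^\per$ for all $n\leq\infty$, compatibly with the transition maps. The associator gives isomorphisms
\[
\Phi(M_n)\simeq(\cO^\per\circ R')\circ V_n,\qquad n\leq\infty,
\]
which are natural in $V_n$. The right side preserves colimits in $V_n$.
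\end{proof}

Call $M\in\QCoh(X)$ \emph{elementary} if it lies in the thick subcategory generated by direct images from charts of $X$. Then $\iota_*M^\per$ is elementary, so $\Phi(M)\simeq\Gamma(X,M^\per)$ naturally in $M$.

\begin{crl}\label{crl:test}
Suppose that the $M_n$ are elementary for $n<\infty$ and that $M_0\to M_\infty$ is null. Then $H^*(X,M_0)\to\colim_nH^*(X,M_n)$ is zero. If the composition is given by \eqref{eq:pp} on all sheaves, the $M_n$ need not be elementary.
\end{crl}

\begin{proof}
We have $\Phi(0)=0$, so $\Phi$ sends null maps to null maps. By Lemma~\ref{lmm:continuity}, the map $H^*\Phi(M_0)\to\colim_nH^*\Phi(M_n)$ is zero. Finally $H^*(X,M_n)$ is a natural direct summand of $H^*(X,M_n^\per)=H^*\Phi(M_n)$.
\end{proof}

\subsubsection{Three counterexamples}

Let $H$ be an elliptic curve or the group stack $B\GG_a$. In both cases $\Gamma(H,\cO)\simeq\KK\oplus\KK[-1]$. So the direct image of $\cO$ along $*\to BH$ is the cone of a map $u:\cO[-2]\to\cO$. Its global sections are $\KK$, and the long exact sequence gives
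\begin{equation}\label{eq:poly}
H^*(BH,\cO)=\KK[u].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In each case we contradict Corollary~\ref{crl:test}.

(1) Let $X=BH$ for an elliptic curve $H$, and let $M_n=\cO[2n]$ with transition maps $u$. The colimit is zero, but by \eqref{eq:poly} the class $1\in H^0(X,M_0)$ survives.

(2) Let $X$ be the stack of vector bundles of rank $2$ and degree $0$ on $\PP^1$. It is smooth and has affine diagonal. Let $Z_n$ be the reduced closure of the point $\cO(n)\oplus\cO(-n)$. Then $Z_0\supset Z_1\supset\cdots$, and every quasi-compact open meets only finitely many $Z_n$.

Choose a chart $p_n:U_n\to X$ whose image meets $Z_n$. Let $J_n$ be an injective hull of the module $p_n^*\cO_{Z_n}$, and put $M_n=p_{n*}J_n$. This is an elementary sheaf supported on $Z_n$. It is an injective quasicoherent sheaf, because $p_n$ is flat and affine. The map $\cO_{Z_n}\to M_n$ is a monomorphism because $Z_n$ is integral.

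By injectivity, $\cO_{Z_n}\to\cO_{Z_{n+1}}\to M_{n+1}$ extends to a map $M_n\to M_{n+1}$. The colimit is zero, since on any quasi-compact open $M_n$ vanishes for large $n$. But the section $1\in H^0(X,\cO_{Z_0})$ has nonzero image in every $H^0(X,M_n)$.

(3) Let $S=\Spec\KK[t]$. Let $G=\Spec\KK[t,x,(1+tx)^{-1}]$ be the smooth commutative $S$-group with multiplication $(x,y)\mapsto x+y+txy$. Take $X=B^2G$, with its chart $p:S\to X$. The fiber of $p$ is $BG$, so $p_*$ satisfies base change and the projection formula.

Where $t$ is invertible, the function $1+tx$ identifies $G$ with $\GG_m$. Since $B\GG_m$ has no higher cohomology, $\cO_X[t^{-1}]\simeq p_*\KK[t^{\pm1}]$. So this sheaf is elementary.

Modulo every power of $t$, the series $t^{-1}\log(1+tx)$ identifies $G$ with $\GG_a$, and these identifications are compatible. Complexes on which $t$ acts locally nilpotently depend only on the $t$-adic completion of the stack, so we may compute with them on $S\times B^2\GG_a$. For $N=\cO_X[t^{-1}]/\cO_X$ we thus get a map $u:N\to N[2]$ whose cone is a shift of $p_*p^*N$. By \eqref{eq:poly},
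\[
H^*(X,N)=(\KK[t^{\pm1}]/\KK[t])\otimes\KK[u].
\]

For $n\geq1$ put $M_n=\fib(u^n:N\to N[2n])$, with transition maps induced by $u$ on the target. Each $M_n$ is a finite extension of shifts of $p_*p^*N$, so it is elementary. Since $\colim_nN[2n]=0$, we have $M_\infty\simeq N$. Put $M_0=\cO_X[t^{-1}][1]$, and map it to $M_1$ by
\[
\cO_X[t^{-1}][1]\to N[1]\to M_1,
\]
where the second map is the connecting map.

The composite $N[1]\to M_1\to N$ is null, so $M_0\to M_\infty$ is null. On the other hand $H^{-1}(X,M_n)\cong H^{2n-2}(X,N)$ for $n\geq1$. The class $t^{-1}\in H^{-1}(X,M_0)$ maps to $t^{-1}u^{n-1}$, which is nonzero for every $n$.
\end{proof}

The last example shows why \S\ref{sec:classes} is needed. There the class $u$ exists to all orders along $t=0$, and is not torsion, but it vanishes on the generic fiber. For algebraic stacks, Proposition~\ref{prp:class} extends the corresponding classes globally.

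\appendix

\section{Background}\label{sec:background}

\subsection{Three-functor formalisms}\label{app:formalisms}

Let $\sC$ have finite limits. Let $E$ be a class of maps containing the equivalences and closed under composition, base change and diagonals. A \emph{presentable three-functor formalism} on $(\sC,E)$ is a lax symmetric monoidal functor $D$ from the $\infty$-category of spans with right leg in $E$ to presentable $\infty$-categories and colimit-preserving functors. It encodes $f^*$, $\otimes$, and $f_!$ for $f\in E$.

Suppose we are given a contravariant functor from $\sC$ to presentably symmetric monoidal $\infty$-categories. If the right adjoints $f_*$ for $f\in E$ preserve colimits and satisfy base change and the projection formula, then it extends to such a formalism with $f_!=f_*$ \cite[Proposition 3.3.3]{HM}.

A quasi-compact algebraic stack in characteristic $0$ with affine stabilizers and finitely presented inertia has finite cohomological dimension. If every base change of a morphism $f$ to an affine scheme is such a stack, then $f_*$ preserves colimits and satisfies base change, and hence the projection formula \cite[Theorem 1.4.2, Corollary 1.4.5]{DG}. This gives the formalism $\QCoh$ for QCA morphisms in $\St$.

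We use the following extension theorem \cite[Proposition A.5.14]{Mann}; see also \cite[\S3.4]{HM}. Let $D$ be a presentable three-functor formalism on $(\sC,E)$, and let $S\subseteq E$ be stable under base change. Assume the following.
\begin{itemize}
\item Every $U\to X$ in $S$ satisfies codescent: $\colim_nD(U_n)\simeq D(X)$ along pushforwards, or equivalently $D(X)\simeq\lim_nD(U_n)$ along their right adjoints.
\item For every $f:X\to Y$ there is a map $p:U\to X$ in $S$ with $fp\in E$.
\end{itemize}
Then $D$ extends uniquely to a presentable three-functor formalism for all morphisms of $\sC$.

\subsection{Kernels and change of enrichment}\label{app:enrichment}

Let $D$ be a presentable three-functor formalism for all morphisms of $\sC$. For $S\in\sC$, the \emph{$(\infty,2)$-category of kernels} $\sK(S)$ has as objects the maps $Z\to S$. Its hom categories are $D(Z_1\times_SZ_2)$, and its composition is $h_!(f^*M\otimes g^*N)$. The assignment $S\mapsto\sK(S)$ is a lax symmetric monoidal functor $\Span(\sC)\to\Cat_2$. On objects, a span $S\leftarrow T\to S'$ acts by $Z\mapsto Z\times_ST$, and the lax structure is the product. See \cite[\S\S4.1--4.2]{HM}, or \cite{Ste}.

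A symmetric monoidal $\infty$-category $\mathscr{B}$ with duals is enriched over itself. Changing the enrichment along a lax symmetric monoidal functor $F:\mathscr{B}\to\Cat_n$ gives a symmetric monoidal $(\infty,n+1)$-category with homs $F(X^\vee\otimes Y)$. It receives an essentially surjective symmetric monoidal functor from $\mathscr{B}$, given on morphisms by the canonical map $\mathscr{B}(1,-)\to F$ \cite[\S\S2.3--2.4]{HN}.

\subsection{Algebraic geometry}

All of the following are in characteristic $0$.
\begin{itemize}
\item Resolution of singularities is functorial for smooth maps, so it applies to reduced algebraic spaces and stacks of finite type \cite{Tem}. A proper birational map $\pi$ of smooth algebraic spaces satisfies $\pi_*\cO\simeq\cO$. Blowing up the first nonzero Fitting ideal of a coherent sheaf on an integral stack makes its pullback locally free modulo torsion.
\item Let $f:Y\to V$ be a surjection of smooth projective varieties with connected fibers and relative dimension $d$. Then $R^if_*\omega_Y=0$ for $i>d$, and $R^df_*\omega_Y\cong\omega_V$ \cite[Theorem 2.1, Proposition 7.6]{Kol}. By compactification the same holds for projective maps of smooth quasi-projective varieties.
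\item Every algebraic group $G$ has a largest anti-affine subgroup $H$. It is normal, connected and commutative, and $G/H$ is affine. Over an algebraically closed field, $H$ is an extension of an abelian variety by the product of a torus and a vector group \cite{Bri}.
\item For a smooth representable map of finite type, the connected components of the fibers form a representable \'etale space over the base. The union of the components that meet a given section is open \cite{Rom}.
\end{itemize}

\begin{thebibliography}{MNN17}

\bibitem[Bri17]{Bri} M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94} (2017), 53--126.

\bibitem[Cal19]{Cal} D.~Calaque, \emph{Shifted cotangent stacks are shifted symplectic}, Ann. Fac. Sci. Toulouse Math. \textbf{28} (2019), 67--90.

\bibitem[CHS21]{CHS} D.~Calaque, R.~Haugseng and C.~Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, arXiv:2108.02473.

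\bibitem[DG13]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem[GR17]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. \textbf{221}, AMS, 2017.

\bibitem[Hau18]{Hau} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. \textbf{289} (2018), 1427--1488.

\bibitem[HM24]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[HN26]{HN} R.~Haugseng and T.~Nikolaus, \emph{Unfolding of symmetric monoidal $(\infty,n)$-categories}, arXiv:2611.01994.

\bibitem[HR15]{HR} J.~Hall and D.~Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

\bibitem[Kol86]{Kol} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

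\bibitem[KR10]{KR} A.~Kapustin and L.~Rozansky, \emph{Three-dimensional topological field theory and symplectic algebraic geometry II}, arXiv:0909.3643.

\bibitem[KRS09]{KRS} A.~Kapustin, L.~Rozansky and N.~Saulina, \emph{Three-dimensional topological field theory and symplectic algebraic geometry I}, arXiv:0810.5415.

\bibitem[Man22]{Mann} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem[MNN17]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[Ray70]{Ray} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. \textbf{119}, Springer, 1970.

\bibitem[Riv24]{Riva} L.~Riva, \emph{Higher categories of push-pull spans, I: Construction and applications}, arXiv:2404.14597.

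\bibitem[Rom11]{Rom} M.~Romagny, \emph{Composantes connexes et irr\'eductibles en familles}, Manuscripta Math. \textbf{136} (2011), 1--32.

\bibitem[Sch25]{Sch} P.~Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\bibitem[Ste25]{Ste} G.~Stefanich, \emph{Categorification of sheaf theory}, arXiv:2511.09553.

\bibitem[Tem12]{Tem} M.~Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. \textbf{161} (2012), 2207--2254.

\end{thebibliography}

\end{document}
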